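\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oss}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\nn}{\mathbf n}

\title[The Hessian Liouville equation]{A sharp Harnack inequality and mass quantization for the Hessian Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $S_k(D^2u)=Ve^{-u}$ in dimension $n=2k$, a fully nonlinear counterpart of the planar Liouville equation. We prove the inequality $\inf_K u+k\sup_\Omega u\geq -C$, with the optimal coefficient $k$ and with no assumption on the mass or on the boundary values. We then show that concentration masses are integer multiples of an explicit constant, under an $L^1$ bound which, unlike in the plane, cannot be replaced by a bound on the mass. For smooth solutions and Lipschitz weights every blow-up point carries exactly one bubble. As an application we obtain a priori estimates for the Hessian mean field equation, at all non-critical masses and on every uniformly $(k-1)$-convex domain. The starting point is the blow-up approach to Harnack inequalities that Esposito and Lucia introduced for the $n$-Laplacian.
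\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 2$ and $n=2k$, and let $\Omega\subset\R^n$ be a bounded domain. This paper deals with the equation
\begin{equation}\label{eq}
S_k[u]=V(x)e^{-u}\quad\hbox{in }\Omega,
\end{equation}
where $S_k[u]$ is the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. By a solution we mean a continuous $k$-convex function whose Hessian measure $\mu[u]$, in the sense of Trudinger and Wang \cite{TW1,TW2}, equals $Ve^{-u}dx$. Classical admissible solutions are included. Interior $C^2$ estimates fail for Hessian equations with $k\geq3$ \cite{Ur}, so weak solutions cannot be avoided in a blow-up analysis.

\medskip
For $k=1$ the function $-u$ solves the Liouville equation, whose compactness theory is classical. Brezis and Merle \cite{BM} showed that a non-compact sequence with bounded mass concentrates at finitely many points. Shafrir \cite{Sh} proved a $\sup+\inf$ inequality, which was made sharp in \cite{BLS,CL}. Li and Shafrir \cite{LS} deduced that the concentration masses belong to $8\pi\mathbb N$. Li \cite{Li} proved that they equal $8\pi$ when the weights are Lipschitz and the oscillation on the boundary is bounded. For the Dirichlet problem this leads to a priori estimates at all masses outside $8\pi\mathbb N$, see \cite{NS,MW}.

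\medskip
The dimension $n=2k$ plays the same role for $S_k$ as the plane does for the Laplacian. The fundamental solution is $\log|x|$, a Moser--Trudinger inequality holds \cite{TiW}, and both \eqref{eq} and its mass are invariant under $u\mapsto u(r\,\cdot)-n\log r$. When $V\equiv\binom nk(n+2)^k$, the functions
\begin{equation}\label{bubble}
(k+1)\log\Big(1+\frac{|x|^2}{\ve^2}\Big)+n\log\ve,\qquad \ve>0,
\end{equation}
are entire solutions. All of them have mass
$$\beta=\kappa\,(n+2)^k,\qquad\hbox{where }\ \kappa=\binom nk|B_1|.$$

The study of \eqref{eq} is recent. Deng, H.~Wang and Zhou \cite{DWZ1} proved a Brezis--Merle inequality and a concentration-compactness principle for Hessian equations of mean field type; see \cite{DWZ2} for related work. Dai, Fu, Gui and Qin \cite{DFGQ} obtained a classification theorem for entire solutions. To our knowledge, the Hessian analogues of the results in \cite{Sh,BLS,CL,LS,Li,NS} have remained open. We establish them here.

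\medskip
Given $b\geq 1$ and a nondecreasing modulus of continuity $\omega$, let $\V(b,\omega)$ be the class of weights with $1/b\leq V\leq b$ and $|V(x)-V(y)|\leq\omega(|x-y|)$. Our first result is the Harnack inequality.

\begin{thm}\label{T1}
Let $K\subset\Omega$ be compact. Assume that either
\begin{enumerate}
\item[(i)] $C_1>k$, or
\item[(ii)] $C_1=k$ and $\omega(r)\leq b/|\log r|$ for $r\leq\frac12$.
\end{enumerate}
Then there is $C_2=C_2(n,b,\omega,K,\Omega,C_1)$ such that every solution of \eqref{eq} with $V\in\V(b,\omega)$ satisfies
$$\inf_K u+C_1\sup_\Omega u\geq-C_2 .$$
\end{thm}

The functions \eqref{bubble} show that no $C_1<k$ is admissible. Next, consider solutions $u_j$ of \eqref{eq} with continuous weights $V_j$, and assume that
\begin{equation}\label{H}
V_j\to V>0\ \hbox{ in }C_{loc}(\Omega),\qquad u_j-c_j\ \hbox{ is bounded in }L^1_{loc}(\Omega)\hbox{ for some }c_j\in\R.
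\end{equation}

\begin{thm}\label{T2}
Assume \eqref{H}. Along a subsequence, one of the following holds:
\begin{enumerate}
\item[(i)] $u_j$ is bounded in $L^\infty_{loc}(\Omega)$;
\item[(ii)] $u_j\to+\infty$ locally uniformly in $\Omega$;
\item[(iii)] there is a nonempty, locally finite set $\mathcal S\subset\Omega$ such that $u_j\to+\infty$ locally uniformly in $\Omega\setminus\mathcal S$ and
$$V_je^{-u_j}\rightharpoonup\beta\sum_{p\in\mathcal S}N_p\,\delta_p,\qquad N_p\in\{1,2,3,\dots\}.$$
\end{enumerate}
\end{thm}

The $L^1$ bound in \eqref{H} holds for Dirichlet problems with bounded mass. A bound on the mass alone is not enough, in contrast with the planar case: Remark \ref{ex} gives solutions whose mass concentrates on a $(k+1)$-dimensional disc, with any prescribed constant density.

\begin{thm}\label{T3}
In case (iii) of Theorem \ref{T2}, assume also that the $u_j$ are smooth and that $\nabla V_j$ is locally uniformly bounded. Then $N_p=1$ for all $p\in\mathcal S$. Moreover, there are points $x_j\to p$ such that, in a fixed neighbourhood of $p$,
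\begin{equation}\label{profile}
\Big|u_j(x)-u_j(x_j)-(k+1)\log\big(1+e^{-u_j(x_j)/k}|x-x_j|^2\big)\Big|\leq C .
\end{equation}
\end{thm}

Our last result concerns the mean field equation
\begin{equation}\label{MF}
S_k[u]=\rho\,\frac{Ve^{-u}}{\int_\Omega Ve^{-u}}\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega .
\end{equation}

\begin{thm}\label{T4}
Let $\Omega$ be smooth and uniformly $(k-1)$-convex, and let $V\in C^\infty(\overline\Omega)$ be positive. Let $u_j\in C^\infty(\overline\Omega)$ be $k$-convex solutions of \eqref{MF} with $\rho=\rho_j\to\rho_0\in(0,\infty)$ and $\|u_j\|_\infty\to\infty$. Then $\rho_0=N\beta$ for an integer $N\geq1$, and along a subsequence $S_k[u_j]\rightharpoonup\beta\sum_{i=1}^N\delta_{p_i}$ with distinct points $p_i\in\Omega$.

In particular, smooth $k$-convex solutions are uniformly bounded when $\rho$ ranges in a compact subset of $(0,\infty)\setminus\beta\mathbb N$.
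\end{thm}

We follow the strategy that Esposito and Lucia \cite{EL1} devised for the $n$-Laplacian; see \cite{EL2} for its sharp form in that setting. If the Harnack inequality fails, the failure itself provides the bound needed to blow up. A Wolff potential estimate with a non-optimal constant gives compactness, and the optimal constant is recovered by comparison with radial functions.

Two new difficulties arise for $S_k$. First, a lower bound on a solution and a bound on its mass do not control it from above. We therefore extract from the failure of the inequality a bound on the logarithmic growth of $u$, which is stronger than a mass bound. Second, the Pohozaev identity \cite{Tso} has boundary terms with second derivatives, which we cannot estimate. We remove them by gluing a smooth approximation of $u$ to a multiple of $\log|x|$ across a long annulus. This determines the mass of a bubble of scale $\ve$ up to $O(1/|\log\ve|)$, and no classification theorem is needed. A second gluing excludes blow-up at the boundary in Theorem \ref{T4}.

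Gluing by maxima, and the integration by parts in Lemma \ref{radial}, are borrowed from pluripotential theory \cite{De}. In the plane, a Pohozaev estimate of the same precision was used to get pointwise profiles in \cite{BCLT}. For a Pohozaev argument against boundary blow-up in a semilinear problem, see \cite{RW}.

\medskip
Section \ref{s2} contains the comparison with radial functions, and Section \ref{s3} treats an isolated bubble. Theorem \ref{T1} is proved in Section \ref{s4}, Theorems \ref{T2} and \ref{T3} in Section \ref{s5}, and Theorem \ref{T4} in Section \ref{s6}. The standard selection of bubbles is carried out in the appendix.

\section{Comparison with radial functions}\label{s2}

We first recall the known facts that we need. For smooth $v$, let $T[v]$ be the derivative of $S_k$ at $D^2v$. This matrix is divergence free and $T[v]:D^2v=kS_k[v]$. If $v$ and $w$ are smooth and $k$-convex, then $T[v]\geq0$ and, by G\aa rding's inequality \cite{Ga,CNS},
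\begin{equation}\label{gard}
T[v]:D^2w\geq0,\qquad S_k[v+w]\geq S_k[v]+S_k[w],\qquad S_k[v+w]\geq T[v]:D^2w .
\end{equation}

\begin{enumerate}
\item[(F1)] \cite{TW1,TW2} The $k$-convex functions are subharmonic and form a convex cone, stable under mollification. The measure $\mu[u]$ is weakly continuous under $L^1_{loc}$ convergence; hence $\mu[u+v]\geq\mu[u]+\mu[v]$. If $u,v\in C(\overline D)$ are $k$-convex in a bounded open set $D$, $\mu[u]\geq\mu[v]$ in $D$ and $u\leq v$ on $\partial D$, then $u\leq v$ in $D$.
\item[(F2)] \cite{CNS,Tr} In a ball, the Dirichlet problem $\mu[u]=f\,dx$ with continuous data and $f\geq0$ has a continuous solution. It is smooth up to the boundary if the data are smooth and $f>0$.
\item[(F3)] \cite{La} Set $W(x,r)=\int_0^r\mu[u](B_t(x))^{1/k}\,\frac{dt}t$. If $u\leq0$ is $k$-convex in $B_{4r}(x)$, then
$$C^{-1}W(x,r/8)\leq-u(x)\leq C\Big(W(x,2r)+\inf_{B_r(x)}(-u)\Big),\qquad C=C(n).$$
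Bounded families of solutions of $\mu[u]=f\,dx$, with $f$ uniformly bounded, are locally equicontinuous \cite{Tr,La}.
\item[(F4)] \cite{Tr,CW} If $v$ is smooth and $k$-convex in $B_1$ and $S_k[v]=F(x,v)>0$, then $|\nabla v(0)|$ is bounded in terms of $n$, $\sup|v|$ and the $C^{0,1}$ norm of $F^{1/k}$ on $B_1\times[\inf v,\sup v]$.
\end{enumerate}

For a radial function $\phi$, a dot denotes the derivative in $t=\log|x|$. Since $n=2k$, we have $S_k[\phi]=\frac12\binom nk|x|^{-n}\dot\phi^{k-1}\ddot\phi$. The function $\phi$ is $k$-convex when it is convex and nondecreasing in $t$, and then
\begin{equation}\label{radmass}
\mu[\phi](B_{e^t})=\kappa\,\dot\phi(t)^k\quad\hbox{for a.e. }t .
\end{equation}

The eigenvalues of $T[\log|x|]$ are $|x|^{2-n}$ times $\binom{n-1}{k-1}$ and $\binom{n-2}{k-1}-\binom{n-2}{k-2}$, so they are positive. Thus $\mathcal L=T[\log|x|]:D^2$ is elliptic in $\R^n\setminus\{0\}$, and $\mathcal L\log|x|=0$. By \eqref{gard} and mollification, every $k$-convex function is $\mathcal L$-subharmonic. It follows that
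$$M_x(r)=\sup_{B_r(x)}u$$
is a convex nondecreasing function of $\log r$.

We write $u\in\G_\Lambda(D)$ if $u$ is continuous and $k$-convex in $D$ and
$$M_x(R)-M_x(r)\leq\Lambda\log\frac Rr\qquad\hbox{whenever }0<r<R\hbox{ and }B_R(x)\subset D.$$
This condition is invariant under rescaling and under the addition of constants.

\begin{lm}\label{basic}
{\rm (a)} If $u$ is continuous and $k$-convex in $B_{5R}$, then $u\in\G_\Lambda(B_R)$ with $\Lambda=(M_0(5R)-M_0(R))/\log2$.

{\rm (b)} If $u\in\G_\Lambda(D)$ and $B_{2d}(x)\subset D$, then $\mu[u](B_d(x))\leq C\Lambda^k$ and
\begin{equation}\label{up}
M_x(2d)-u(x)\leq C\big(\Lambda+W(x,d/2)\big).
\end{equation}
In particular,
\begin{equation}\label{osc}
\mu[u]\leq Ad^{-n}dx\ \hbox{ in }B_{d/2}(x)\quad\Longrightarrow\quad M_x(2d)-u(x)\leq C(\Lambda,A).
\end{equation}
\end{lm}

\begin{proof}
(a) Let $x\in B_R$. By convexity, the slope of $M_x$ in $\log r$ at radii below $2R$ is at most $(M_x(4R)-M_x(2R))/\log2\leq\Lambda$.

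(b) Let $B_{200s}(z)\subset D$, and pick $y\in\overline B_s(z)$ with $u(y)=M_z(s)$. The lower bound in (F3) for $u-M_z(200s)$, at the point $y$ and with $r=32s$, gives $\mu[u](B_s(z))^{1/k}\leq C\Lambda$. A covering argument gives the mass bound. The upper bound in (F3) for $u-M_x(d)$, with $r=d/4$, gives \eqref{up}.
\end{proof}

The next lemma supplies the optimal constant that is missing in (F3).

\begin{lm}\label{radial}
Let $R\geq1$, $u\in\G_\Lambda(B_{30R})$ and $\phi(x)=M_0(|x|)$. If $\phi-u\leq A$ in $B_{2R}$, then
$$\Big|\int_0^{\log R}\Big(\mu[u](B_{e^t})-\kappa\,\dot\phi(t)^k\Big)dt\Big|\leq C(\Lambda,A).$$
\end{lm}

\begin{proof}
The functions $\phi$ and $h_r=\log\max\{|x|,r\}$ are $k$-convex, and $\zeta=h_R-h_1$ is supported in $\overline B_R$. By \eqref{radmass}, the integral to be estimated equals $\int\zeta\,(d\mu[u]-d\mu[\phi])$.

Mollify $u,\phi,h_1,h_R$ at a small scale, keep the same names, and put $w_s=su+(1-s)\phi$. Two integrations by parts give
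$$\int\zeta\,(S_k[u]-S_k[\phi])=\int_0^1\!\!\int_{B_{3R/2}}(u-\phi)\,T[w_s]:(D^2h_R-D^2h_1)\,dx\,ds .$$
Here $|u-\phi|\leq A$, and $0\leq T[w_s]:D^2h_r\leq S_k[u+\phi+h_r]$ by \eqref{gard}. Removing the mollification, we obtain the bound
$$A\sum_{r\in\{1,R\}}\mu[u+\phi+h_r](B_{3R}).$$
The supremum of $u+\phi+h_r$ over $B_s$ is $2M_0(s)+\log\max\{s,r\}$. So Lemma \ref{basic} bounds the last sum by $C(\Lambda)$.
\end{proof}

Fix a smooth, even, convex function $\chi$ with $\chi(s)=|s|$ for $|s|\geq1$, and set
$$\Theta(s,t)=\tfrac12\big(s+t+\chi(s-t)\big).$$
Then $\Theta$ is nondecreasing in each variable and $\Theta(s,t)\geq\max\{s,t\}$, with equality if $|s-t|\geq1$. If $v$ and $w$ are smooth and $k$-convex, so is $\Theta(v,w)$, and its gradient is a convex combination of $\nabla v$ and $\nabla w$. We use this to prove a Pohozaev estimate which requires no bound on second derivatives.

\begin{lm}\label{poho}
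Let $v$ be smooth and $k$-convex in $\overline B_R$, and let $L=\log(R/r)\geq1$. Suppose that $|x||\nabla v|\leq A$ for $r\leq|x|\leq R$. Set
$$m=\int_{B_r}S_k[v],\qquad m'=\int_{B_R}S_k[v],\qquad P=\int_{B_r}(x\cdot\nabla v)S_k[v].$$
Then there is $\alpha\in[0,A]$ such that
$$|m-\kappa\alpha^k|+\Big|P-\frac k{k+1}\kappa\alpha^{k+1}\Big|\leq C(A)\Big(\frac1L+m'-m\Big).$$
\end{lm}

\begin{proof}
Since $n=2k$, every smooth $w$ satisfies
$$T[w]:D^2(x\cdot\nabla w)=2kS_k[w]+x\cdot\nabla S_k[w]=\operatorname{div}(xS_k[w]).$$
Hence the first variation of $\int(x\cdot\nabla w)S_k[w]$ vanishes in every compactly supported direction. The same is true of $\int S_k[w]$. Both integrals therefore depend only on $w$ near the boundary. Computing them on a radial function, we find that if $w=a\log|x|+c$ near $\partial B_R$, then
\begin{equation}\label{null}
\int_{B_R}S_k[w]=\kappa a^k,\qquad\int_{B_R}(x\cdot\nabla w)S_k[w]=\frac k{k+1}\kappa a^{k+1}.
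\end{equation}

The oscillation of $v$ on $\partial B_r$ and on $\partial B_R$ is at most $\pi A$. Put $\alpha=(M_0(R)-M_0(r))/L$ and $\alpha_\pm=\alpha\pm(\pi A+4)/L$, and define
$$\ell_+=M_0(r)-\pi A-2+\alpha_+\log\frac{|x|}r,\qquad \ell_-=M_0(r)+2+\alpha_-\log\frac{|x|}r .$$
Then $\ell_+\leq v-2$ on $\partial B_r$ and $\ell_+\geq v+2$ on $\partial B_R$. For $\ell_-$ the two spheres exchange roles.

Let $w=v$ in $B_r$ and $w=\Theta(v,\ell_+)$ in $B_R\setminus B_r$. This function is smooth and $k$-convex, and it equals $\ell_+$ near $\partial B_R$. In the annulus $|x\cdot\nabla w|\leq C(A)$. With $\sigma=\int_{B_R\setminus B_r}S_k[w]\geq0$, the identities \eqref{null} give
$$\kappa\alpha_+^k=m+\sigma,\qquad\Big|\frac k{k+1}\kappa\alpha_+^{k+1}-P\Big|\leq C(A)\sigma .$$

It remains to bound $\sigma$. If $\alpha_->0$, take $\Theta(v,\ell_-)$ in the annulus and extend it to $B_r$ as a smooth radial function. The result equals $v$ near $\partial B_R$, so the integral of its $S_k$ is $m'$. The ball $B_r$ contributes $\kappa\alpha_-^k$ and the annulus a nonnegative amount. Thus $m'\geq\kappa\max\{\alpha_-,0\}^k$ in all cases, and $\sigma\leq C(A)/L+m'-m$.
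\end{proof}

\section{The case of an isolated bubble}\label{s3}

We now determine the mass and the growth of a solution that has a single peak.

\begin{prop}\label{one}
Let $R\geq2$, and let $U\in\G_\Lambda(B_{100R})$ solve \eqref{eq} with $1/b\leq V\leq b$. Assume that, for some $A,\delta>0$,
\begin{equation}\label{tail}
U(0)=0,\qquad e^{-U}\leq A(1+|x|)^{-n-\delta}\ \hbox{ in }B_{100R}.
\end{equation}
Put $\eta=\sup_{B_{2\sqrt R}}|V-V(0)|$ and $M(r)=\sup_{B_r}U$. Then
\begin{gather}
0\leq M(|x|)-U(x)\leq C\quad\hbox{in }B_{30R},\label{o1}\\
\Big|\int_{B_R}Ve^{-U}-\beta\Big|\leq C\Big(\eta+\frac1{\log R}\Big),\label{o2}\\
|M(R)-(n+2)\log R|\leq C(1+\eta\log R),\label{o3}
\end{gather}
where $C$ depends only on $n,\Lambda,b,A,\delta$.
\end{prop}

\begin{proof}
Estimate \eqref{osc} with $d=\max\{|x|,1\}$ gives \eqref{o1} and $0\leq M(1)\leq C$. For \eqref{o2} and \eqref{o3} we may assume that $R$ is large. Set $f=Ve^{-U}$ and $r=\sqrt R$.

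\medskip\noindent
{\bf Step 1: a smooth approximation.} Mollify $f$, multiply by a cut-off that equals $1$ in $B_{r/2}$ and is supported in $B_r$, and add the constant $R^{-n-\delta}$. This gives a smooth $g>0$, constant outside $B_r$, with
$$|g-f|\leq q:=C(r+|x|)^{-n-\delta}\quad\hbox{in }B_{2R}.$$
By (F2) there is a smooth $k$-convex $v$ with $S_k[v]=g$ in $B_{2R}$ and $|v-U|\leq1/R$ on $\partial B_{2R}$.

Let $\psi$ be the radial $k$-convex solution of $S_k[\psi]=q$ that vanishes on $\partial B_{2R}$. By \eqref{radmass}, $\dot\psi^k\leq Cr^{-\delta}\min\{1,|x|/r\}^n$, so $|\psi|\leq Cr^{-\delta/k}\log R$. By (F1), $U+\psi-1/R\leq v$ and $v+\psi-1/R\leq U$. Hence
\begin{equation}\label{close}
\|v-U\|_{L^\infty(B_{2R})}\leq CR^{-\delta'}\quad\hbox{for some }\delta'\in(0,\delta/2).
\end{equation}

\medskip\noindent
{\bf Step 2: the mass.} Let $2r\leq|x|\leq R$. In $B_{|x|/2}(x)$ the function $g$ is constant, and the oscillation of $v$ is bounded by \eqref{o1} and \eqref{close}. After rescaling, (F4) gives $|x||\nabla v(x)|\leq C$. We apply Lemma \ref{poho} with the radii $2r$ and $R$. Since $m'-m\leq CR^{-\delta}$, we get
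\begin{equation}\label{mp}
m=\kappa\alpha^k+O\Big(\frac1{\log R}\Big),\qquad P=\frac k{k+1}\kappa\alpha^{k+1}+O\Big(\frac1{\log R}\Big).
\end{equation}

We now compute $P$ from the equation. For $1\leq s\leq2r$, the mean of $|v-M(2s)|$ over $B_{2s}$ is bounded, by \eqref{o1}, \eqref{close} and the growth condition. As $v$ is subharmonic, it follows that $\int_{B_s}|x||\nabla v|\leq Cs^n$. Moreover, in $B_{2r}$,
$$|g-V(0)e^{-v}|\leq Cr^{-n-\delta}+C(\eta+R^{-\delta'})(1+|x|)^{-n-\delta}.$$
Summing over dyadic annuli, we see that $g$ can be replaced by $V(0)e^{-v}$ in both $m$ and $P$, with an error $O(\eta+R^{-\delta'})$. By the divergence theorem and \eqref{tail},
$$\int_{B_{2r}}e^{-v}\,x\cdot\nabla v=n\int_{B_{2r}}e^{-v}+O(r^{-\delta}).$$
Therefore $P=nm+O(\eta+R^{-\delta'})$.

Since $M(1)\leq C$, the mass $m$ is bounded away from zero, and by \eqref{mp} so is $\alpha$. Then \eqref{mp} yields $\frac k{k+1}\alpha=n+O(\eta+1/\log R)$. Since $\frac{k+1}kn=n+2$ and $\int_{B_R}f=m+O(r^{-\delta})$, this proves \eqref{o2}.

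\medskip\noindent
{\bf Step 3: the growth.} By \eqref{tail} and \eqref{o2},
$$\mu[U](B_{e^t})=\beta+O\big(e^{-\delta t}+\eta+1/\log R\big)\qquad\hbox{for }0\leq t\leq\log R .$$
Let $\phi(x)=M(|x|)$. Lemma \ref{radial} gives
$$\Big|\int_0^\tau\big(\dot\phi^k-(n+2)^k\big)dt\Big|\leq C(1+\eta\log R)\qquad\hbox{for all }\tau\in[0,\log R].$$
The integrand is monotone, so it changes sign at most once. Hence a bound of the same form holds for the integral of its absolute value, and so for $\int_0^{\log R}|\dot\phi-(n+2)|\,dt$. This proves \eqref{o3}.
\end{proof}

The proposition identifies the mass of every blow-up limit.

\begin{lm}\label{limit}
Let $R_j\to\infty$, and let $U_j\in\G_\Lambda(B_{R_j})$ solve \eqref{eq} with weights in $[1/b,b]$ that converge locally uniformly to a constant $V_0$. Assume $U_j(0)=0$ and $U_j\geq-n\log2$. Then a subsequence converges locally uniformly to a function $U$ such that
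$$\int_{\R^n}V_0e^{-U}=\beta,\qquad\sup_{B_r}U=(n+2)\log r+O(1)\quad\hbox{as }r\to\infty .$$
\end{lm}

\begin{proof}
By \eqref{osc} at the origin and the growth condition, $U_j$ is locally bounded. By (F3) and (F1), a subsequence converges to a solution $U\in\G_\Lambda(\R^n)$ with weight $V_0$. Its mass is finite by Lemma \ref{basic}.

Let $a$ be the limit at infinity of the slope of $M_0(r)$ in $\log r$. If $a\leq n$, then $U\leq n\log|x|+C$ for $|x|\geq1$, which contradicts the finiteness of the mass. So $a>n$. Since $e^{-U}$ is bounded, for $d=|x|\to\infty$ we have
$$W(x,d/2)\le C+\mu[U](\R^n\setminus B_{d/2})^{1/k}\log d=o(\log d).$$
Then \eqref{up} gives $U(x)\geq M_0(d)-o(\log d)=(a-o(1))\log d$. Thus \eqref{tail} holds in $\R^n$ for some $A$ and $\delta$. We conclude by Proposition \ref{one} with $\eta=0$ and $R\to\infty$.
\end{proof}

To produce such limits we use the usual point selection. Given a continuous $u$ on $\overline B_d(x)$, let $y$ be a maximum point of $(d-|\cdot-x|)e^{-u/n}$. Put $\ve=e^{u(y)/n}$ and $s=\frac12(d-|y-x|)$. Then
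\begin{equation}\label{select}
u(y)\leq u(x),\qquad\frac s\ve\geq\frac d2\,e^{-u(x)/n},\qquad u\geq u(y)-n\log2\ \hbox{ in }B_s(y).
\end{equation}
If $u$ solves \eqref{eq}, then $u(y+\ve\,\cdot)-u(y)$ solves it with the weight $V(y+\ve\,\cdot)$.

We call $(y_j,\ve_j)$ a \emph{bubble} of a sequence of solutions $u_j$ if $\ve_j=e^{u_j(y_j)/n}\to0$, the functions $u_j(y_j+\ve_j\,\cdot)-u_j(y_j)$ converge locally uniformly in $\R^n$, and
$$\lim_{L\to\infty}\lim_{j\to\infty}\mu[u_j](B_{L\ve_j}(y_j))=\beta .$$
Lemma \ref{limit} and \eqref{select} give at once the following statement.

\begin{cor}\label{bub}
Let $u_j\in\G_\Lambda(D_j)$ solve \eqref{eq} with weights in $\V(b,\omega)$. Suppose that $\overline B_{d_j}(x_j)\subset D_j$, $d_j\leq1$ and $d_j^ne^{-u_j(x_j)}\to\infty$. Then a subsequence has a bubble $(y_j,\ve_j)$ with $y_j\in B_{d_j}(x_j)$ and $\ve_j=o(d_j)$. Along it, $\liminf\mu[u_j](B_{d_j}(x_j))\geq\beta$.
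\end{cor}

\section{The $\inf+\sup$ inequality}\label{s4}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that there are solutions $u_j$, with weights in $\V(b,\omega)$, and points $x_j\in K$ such that
$$u_j(x_j)+C_1\sup_\Omega u_j\to-\infty .$$
In particular $u_j(x_j)\to-\infty$. Fix $d\leq1$ with $3d<\operatorname{dist}(K,\partial\Omega)$, and choose $y_j,\ve_j,s_j$ in $B_d(x_j)$ as in \eqref{select}. Define
$$U_j=u_j(y_j+\ve_j\,\cdot)-u_j(y_j),\qquad m_j(t)=\sup_{B_{e^t}}U_j\geq0,\qquad t_j=\log\frac d{\ve_j}.$$
Put $\gamma=n(1+1/C_1)$, so that $\gamma\leq n+2$, with equality only if $C_1=k$. Since $u_j(y_j)\leq u_j(x_j)$ and $u_j(y_j)=-nt_j+O(1)$, our assumption gives $m_j(t_j)-\gamma t_j\to-\infty$.

Let $\tau_j$ be a minimum point of $m_j(t)-\gamma t$ on $[0,t_j]$. Then
\begin{equation}\label{contra}
m_j(\tau_j)-\gamma\tau_j\to-\infty .
\end{equation}
Hence $\tau_j\to\infty$, and by convexity $\dot m_j\leq\gamma$ on $(-\infty,\tau_j)$. By Lemma \ref{basic}(a), $U_j\in\G_\Lambda(B_{e^{\tau_j}/5})$ with $\Lambda=\Lambda(n)$. So Lemma \ref{limit} applies along a subsequence, and the limit satisfies $\sup_{B_r}U=(n+2)\log r+O(1)$. This forces $\gamma\geq n+2$.

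\medskip\noindent
{\bf Case (i).} Here $\gamma<n+2$, and we have a contradiction.

\medskip\noindent
{\bf Case (ii).} Here $\gamma=n+2$. By convexity and the convergence of $U_j$, for every $\sigma>0$ there is $t_\sigma$ such that, for large $j$,
\begin{equation}\label{pinch}
n+2-\sigma\leq\dot m_j\leq n+2\quad\hbox{on }(t_\sigma,\tau_j).
\end{equation}
Put $R_j=10^{-4}e^{\tau_j}$. We claim that there is no second bubble, in the sense that
\begin{equation}\label{nosecond}
|z|^ne^{-U_j(z)}\leq C\quad\hbox{in }B_{200R_j}.
\end{equation}

If not, along a subsequence there are $z_j\in B_{200R_j}$ with $|z_j|^ne^{-U_j(z_j)}\to\infty$, and necessarily $|z_j|\to\infty$. Consider the functions
$$Z_j(x)=U_j(|z_j|x)-m_j(\log|z_j|),\qquad x\in B_3.$$
Corollary \ref{bub}, applied in the original variables, gives
\begin{equation}\label{second}
\liminf\mu[Z_j]\big(\{\tfrac12\leq|x|\leq\tfrac32\}\big)\geq\beta .
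\end{equation}
By \eqref{pinch}, $\sup_{B_r}Z_j\to(n+2)\log r$ for $0<r<3$. The $Z_j$ are subharmonic, so a subsequence converges in $L^1_{loc}(B_3)$ to a $k$-convex function $Z$. By Hartogs' lemma, $\sup_{B_r}Z=(n+2)\log r$.

Thus $Z-(n+2)\log|x|$ is nonpositive and $\mathcal L$-subharmonic in $B_3\setminus\{0\}$, and it vanishes at some point of $\partial B_1$. By the strong maximum principle it vanishes identically. So $\mu[Z]=0$ away from the origin, which contradicts \eqref{second} and (F1). This proves \eqref{nosecond}.

By \eqref{nosecond}, \eqref{osc} and \eqref{pinch},
$$U_j(z)\geq m_j(\log|z|)-C\geq(n+1)\log|z|-C\qquad\hbox{for }1\leq|z|<100R_j .$$
Hence Proposition \ref{one} applies to $U_j$ with $R=R_j$ and $\delta=1$. Since $R_j\leq1/\ve_j$, the assumption on $\omega$ gives
$$\eta\log R_j\leq\omega(2\sqrt{\ve_j})\,|\log\ve_j|\leq C .$$
Then \eqref{o3} yields $m_j(\tau_j)\geq m_j(\log R_j)\geq(n+2)\tau_j-C$. This contradicts \eqref{contra}.
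\end{proof}

As in \cite{LS,EL1}, the Harnack inequality implies decay away from a peak.

\begin{cor}\label{decay}
Let $u\in\G_\Lambda(D)$ solve \eqref{eq} with $V\in\V(b,\omega)$. Let $x,y\in D$, with $0<d=|x-y|\leq1$ and $B_{2d}(x)\subset D$. If $e^{-u}\leq Ad^{-n}$ in $B_{d/2}(x)$, then
$$e^{-u(x)}\leq C\,e^{u(y)/n}\,|x-y|^{-n-1},\qquad C=C(n,\Lambda,A,b,\omega).$$
\end{cor}

\begin{proof}
Apply Theorem \ref{T1} to $u(y+d\,\cdot)-n\log d$ in $B_1$, with $K=\{0\}$ and $C_1=n$. This gives $M_y(d)\geq(n+1)\log d-u(y)/n-C$. On the other hand, \eqref{osc} gives $u(x)\geq M_x(2d)-C\geq M_y(d)-C$.
\end{proof}

\section{Quantization in the general case}\label{s5}

Assume \eqref{H}. The subharmonic functions $u_j-c_j$ are locally bounded above, and their supremum on any fixed ball is bounded below. By Lemma \ref{basic}, each point of $\Omega$ has a neighbourhood $D$ in which $u_j\in\G_\Lambda(D)$ for a fixed $\Lambda$, and the masses are locally bounded. Passing to a subsequence, we have $\mu[u_j]\rightharpoonup\nu$. Let $\mathcal S$ be the set of atoms of $\nu$.

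If $u_j(x_j)\to-\infty$ and $x_j\to p\in\Omega$ along a subsequence, then Corollary \ref{bub}, with $d_j\to0$ slowly, gives $\nu(\{p\})\geq\beta$. Hence $\mathcal S$ is locally finite, and $u_j$ is locally bounded below in $\Omega\setminus\mathcal S$.

The following description near a point of $\mathcal S$, which we take to be the origin, is proved in the appendix. Fix $r_0\leq\frac12$ so small that $\overline B_{10r_0}\subset\Omega$, $\mathcal S\cap\overline B_{10r_0}=\{0\}$ and $u_j\in\G_\Lambda(B_{10r_0})$. In this ball the $V_j$ belong to a common class $\V(b,\omega)$ for large $j$.

\begin{lm}\label{tree}
Along a subsequence there are $N\geq1$ bubbles $(x_j^i,\ve_j^i)$, with $x_j^i\to0$, such that
$$\frac{|x_j^i-x_j^l|}{\ve_j^i+\ve_j^l}\to\infty\ \hbox{ for }i\neq l,\qquad\min_i|x-x_j^i|^n\,e^{-u_j(x)}\leq C\ \hbox{ in }B_{2r_0}.$$
\end{lm}

\begin{proof}[Proof of Theorem \ref{T2}]
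By \eqref{osc}, the oscillation of $u_j$ is locally bounded in the connected set $\Omega\setminus\mathcal S$. So along a subsequence $u_j$ is either locally bounded there, or tends locally uniformly to $+\infty$. If $\mathcal S=\emptyset$, this is (i) or (ii).

Now let $0\in\mathcal S$. For $x\in B_{r_0}$, apply Corollary \ref{decay} with $y$ the nearest of the points $x_j^i$. Its hypothesis holds by Lemma \ref{tree}, and we obtain
\begin{equation}\label{sumdecay}
e^{-u_j(x)}\leq C\sum_{i=1}^N\frac{\ve_j^i}{|x-x_j^i|^{n+1}}\quad\hbox{in }B_{r_0}.
\end{equation}
Hence $u_j\to+\infty$ in $B_{r_0}\setminus\{0\}$, and therefore locally uniformly in $\Omega\setminus\mathcal S$.

For fixed $L$ and large $j$, the balls $B_{L\ve_j^i}(x_j^i)$ are disjoint. By \eqref{sumdecay}, the mass in $B_{r_0}$ outside them is at most $CN/L$. Letting $j\to\infty$ and then $L\to\infty$, we get $\nu(B_{r_0})=\nu(\{0\})=N\beta$. This is (iii).
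\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $p=0$, $R=r_0/2$ and a small $r>0$. For large $j$ we have $|x|^ne^{-u_j}\leq1$ in $B_{r_0}\setminus B_{r/2}$. By \eqref{osc}, the oscillation of $u_j$ in $B_{|x|/4}(x)$ is then bounded, for $r\leq|x|\leq R$, by a constant independent of $r$. After rescaling, (F4) gives $|x||\nabla u_j|\leq A$ in this annulus for large $j$, with $A$ independent of $r$.

We apply Lemma \ref{poho} to $u_j$. Both $m$ and $m'$ tend to $N\beta$, while
$$P=nm+\int_{B_r}(x\cdot\nabla V_j)e^{-u_j}-r\int_{\partial B_r}V_je^{-u_j}=nN\beta+O(r)+o(1).$$
Letting $j\to\infty$ and then $r\to0$, we find $\alpha$ such that
$$N\beta=\kappa\alpha^k,\qquad nN\beta=\frac k{k+1}\kappa\alpha^{k+1}.$$
Hence $\alpha=n+2$ and $N=1$.

Write $(x_j,\ve_j)$ for the only bubble. By \eqref{sumdecay}, $U_j=u_j(x_j+\ve_j\,\cdot)-u_j(x_j)$ satisfies \eqref{tail} with $\delta=1$ for every $R\in[2,r_0/(200\ve_j)]$. For these $R$ we have $\eta\log R\leq C\ve_j\sqrt R\log R\leq C$. So \eqref{o1} and \eqref{o3} give
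$$U_j(z)=(k+1)\log(1+|z|^2)+O(1)\qquad\hbox{for }|z|\leq r_0/(200\ve_j),$$
which is \eqref{profile}.
\end{proof}

\begin{oss}\label{ex}\rm
Theorem \ref{T2} is false if the $L^1$ bound in \eqref{H} is replaced by a bound on the mass. Write $x=(x',x'')\in\R^{k-1}\times\R^{k+1}$, fix $c\in\R$, and set in $B_1$
$$\overline w=j|x'|^2-\tfrac{k-1}2\log j-c,\qquad\underline w=\overline w+\theta_j(|x|^2-1),\qquad\theta_j=e^{c+1}j^{-\frac{k-1}2}.$$
Both functions are convex, and $S_k[\overline w]=0$. For large $j$ we have $S_k[\underline w]\geq(2j)^{k-1}2\theta_j\geq e^{-\underline w}$.

Start from $w_0=\overline w$, and use (F2) to solve $\mu[w_{l+1}]=e^{-w_l}dx$ with $w_{l+1}=\overline w$ on $\partial B_1$. By (F1), the sequence $w_l$ decreases and stays above $\underline w$. By (F3) and (F1), its limit $u_j$ solves \eqref{eq} with $V\equiv1$, and $|u_j-\overline w|\leq\theta_j\to0$. Therefore $e^{-u_j}dx$ has bounded mass and converges to $e^c\pi^{(k-1)/2}$ times the Lebesgue measure on the disc $B_1\cap\{x'=0\}$.
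\end{oss}

\section{The Dirichlet problem}\label{s6}

Let $\Omega$ be as in Theorem \ref{T4}. Let $\nn$ be the outer normal, and let $H>0$ be the $(k-1)$-th elementary symmetric function of the principal curvatures of $\partial\Omega$. By \cite{CNS} there is a $k$-convex $\psi\in C^\infty(\overline\Omega)$ with $S_k[\psi]=1$ and $\psi=0$ on $\partial\Omega$. For any $\varphi\in C^2(\overline\Omega)$, the function $A\psi+\varphi$ is $k$-convex when $A$ is large, and its $S_k$ is as large as we wish.

Let $v\in C^\infty(\overline\Omega)$ be $k$-convex and vanish on $\partial\Omega$. Then $T[v]\nn\cdot\nn=|\nabla v|^{k-1}H$ on $\partial\Omega$. Integrating by parts twice, we get for every smooth $\zeta$
\begin{equation}\label{flux}
k\int_\Omega\zeta S_k[v]=\int_{\partial\Omega}\zeta\,|\nabla v|^kH+\int_\Omega v\,T[v]:D^2\zeta .
\end{equation}
We also use the global form of (F3), proved in \cite[Section 7]{PV}:
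\begin{equation}\label{global}
-v(x)\leq C_0\int_0^{2\operatorname{diam}\Omega}\mu[v](B_t(x)\cap\Omega)^{1/k}\,\frac{dt}t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $S_k[u_j]=f_j=\lambda_jVe^{-u_j}$. Since $u_j\leq0$, the numbers $\lambda_j$ are bounded. By \eqref{global}, H\"older's inequality and Fubini's theorem, $u_j$ is bounded in $L^1(\Omega)$. Passing to a subsequence, we have $f_j\,dx\rightharpoonup\nu$ on $\overline\Omega$. Fix $\sigma_0>0$ with $C_0\sigma_0^{1/k}<n$, and let $\Sigma$ be the finite set of points $p\in\overline\Omega$ with $\nu(\{p\})\geq\sigma_0$.

\medskip\noindent
{\bf Step 1: $u_j$ and $\nabla u_j$ are locally bounded in $\overline\Omega\setminus\Sigma$.} Let $p\notin\Sigma$, and choose $d\leq1$ so that $\int_{\Omega\cap B_{2d}(p)}f_j\leq\sigma_0$ for large $j$. Suppose that $u_j$ is unbounded in $\Omega\cap B_{d/2}(p)$. The selection \eqref{select}, performed in $\overline\Omega\cap\overline B_d(p)$, gives along a subsequence points $y_j$ with $\ve_j=e^{u_j(y_j)/n}\to0$ and $f_j\leq C\ve_j^{-n}$ in $\Omega\cap B_{\ve_j}(y_j)$. Then \eqref{global} gives
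$$n|\log\ve_j|\leq C_0\sigma_0^{1/k}|\log\ve_j|+C,$$
which is impossible. So $u_j$, and with it $f_j$, is locally bounded in $\overline\Omega\setminus\Sigma$.

Near $y\in\partial\Omega\setminus\Sigma$, compare $u_j$ with $A\psi-B|x-y|^2$ in the intersection of $\Omega$ with a small ball centred at $y$, choosing first $B$ and then $A$ large. This gives $|u_j|\leq C\operatorname{dist}(\cdot,\partial\Omega)$ locally in $\overline\Omega\setminus\Sigma$. The gradient bound at $x$ now follows from (F4). Near the boundary we apply it to $u_j(x+s\,\cdot)/s$ with $s=\frac12\operatorname{dist}(x,\partial\Omega)$.

\medskip\noindent
{\bf Step 2: a bound on the normal derivative.} Suppose that $p\in\Sigma\cap\partial\Omega$, and put $e=\nn(p)$. Choose a small $r$ such that $\Sigma\cap\overline B_{2r}(p)=\{p\}$ and $e\cdot\nn\geq\frac12$ on $\partial\Omega\cap B_{2r}(p)$. We claim that
\begin{equation}\label{Lk}
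\int_{\partial\Omega\cap B_r(p)}|\nabla u_j|^{k+1}H\leq C .
\end{equation}

Let $q=A(|x-p|^2-4r^2)$, with $A$ so large that $q\leq u_j-2$ on $\overline\Omega\cap\partial B_r(p)$ for all $j$. Put $w=u_j$ in $B_r(p)$ and $w=\Theta(u_j,q)$ elsewhere. Then $w$ is smooth and $k$-convex in $\overline\Omega$. By Step 1, $|\nabla w|\leq C$ in $\Omega\cap B_{2r}(p)\setminus B_r(p)$.

We first bound the mass of $w$. Let $z=u_j+\Theta(0,q)$. Since $u_j\leq 0$, we have $w\geq z$ in $\Omega$, with equality on $\partial\Omega$. Hence
$$\int_\Omega(S_k[w]-S_k[z])=\int_0^1\!\!\int_{\partial\Omega}\partial_\nn(w-z)\;T[sw+(1-s)z]\nn\cdot\nn\;ds\leq0 .$$
Choose $A'$ so that $A'\psi-\Theta(0,q)$ is $k$-convex. By \eqref{gard} and \eqref{flux} with $\zeta=1$,
$$k\int_\Omega S_k[w]\leq k\int_\Omega S_k[u_j+A'\psi]=\int_{\partial\Omega}\big(|\nabla u_j|+A'|\nabla\psi|\big)^kH\leq C,$$
because $\int_{\partial\Omega}|\nabla u_j|^kH=k\rho_j$.

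Let $-t<0$ be a regular value of $w$. The set $D_t=\{w<-t\}$ is smooth and compactly contained in $\Omega\cap B_{2r}(p)$. On its boundary consider the nonnegative measure $d\sigma=T[w]\nabla w\cdot\nn\,d\mathcal H^{n-1}$, where $\nn$ is now the outer normal of $D_t$. Its total mass is $k\int_{D_t}S_k[w]\leq C$. Integrating the identity
$$(k+1)\,\partial_ew\,S_k[w]=\operatorname{div}\Big(T[w]\big(\partial_ew\,\nabla w-(w+t)\nabla\partial_ew\big)+(w+t)S_k[w]\,e\Big)$$
over $D_t$, we get
$$(k+1)\int_{D_t}\partial_ew\,S_k[w]=\int_{\partial D_t}\partial_ew\,d\sigma .$$
On both sides, the part outside $B_r(p)$ is bounded independently of $j$ and $t$.

By Hopf's lemma $\nabla u_j\neq0$ on $\partial\Omega$. So for fixed $j$ and $t\to0$, the level sets in $B_r(p)$ converge smoothly to $\partial\Omega\cap B_r(p)$, and $\partial_eu_j>0$ on them. In the limit,
$$\frac12\int_{\partial\Omega\cap B_r(p)}|\nabla u_j|^{k+1}H\leq C+(k+1)\Big|\int_{\Omega\cap B_r(p)}f_j\,\partial_eu_j\Big| .$$
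Finally, $f_j\partial_eu_j=-\partial_ef_j+f_j\,\partial_e\log V$, and $f_j$ is bounded on the boundary of $\Omega\cap B_r(p)$. So the last integral is bounded, and \eqref{Lk} follows.

\medskip\noindent
{\bf Step 3: $\Sigma\cap\partial\Omega=\emptyset$.} Let $p$ be as in Step 2. For large $B$ put
$$\zeta=\Theta\big(0,\,2+A\psi-B|x-p|^2\big),$$
with $A=A(B)$ so large that $\zeta$ is $k$-convex. Then $\zeta\geq0$ and $\zeta(p)=2$. On $\partial\Omega$ we have $\zeta\leq2$, and $\zeta=0$ for $|x-p|^2\geq3/B$.

For $v=u_j$, the last term of \eqref{flux} is nonpositive by \eqref{gard}. Hence \eqref{Lk} and H\"older's inequality give
$$2k\,\nu(\{p\})\leq\limsup_{j\to\infty}\int_{\partial\Omega}\zeta|\nabla u_j|^kH\leq CB^{-\frac{n-1}{2(k+1)}} .$$
Letting $B\to\infty$ contradicts $p\in\Sigma$.

\medskip\noindent
{\bf Step 4: conclusion.} Since $\|u_j\|_\infty\to\infty$, the set $\Sigma$ is nonempty by Step 1, and it lies in $\Omega$ by Step 3. The functions $u_j-\log\lambda_j$ solve \eqref{eq} and satisfy \eqref{H}. As $\nu$ has atoms in $\Omega$, they fall under case (iii) of Theorem \ref{T2}.

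Since $u_j$ is locally bounded outside $\Sigma$, this forces $\lambda_j\to0$. Thus $f_j\to0$ locally uniformly in $\overline\Omega\setminus\Sigma$. By Theorem \ref{T3}, $\nu=\beta\sum_{p\in\Sigma}\delta_p$, and therefore $\rho_0=\nu(\overline\Omega)=\beta\,\#\Sigma$.
\end{proof}

\section{Appendix}

We prove Lemma \ref{tree} by the exhaustion argument used in \cite{LS,EL1}.

\begin{proof}
Since $0$ is an atom of $\nu$, there are points tending to $0$ at which $u_j\to-\infty$. Corollary \ref{bub} gives a first bubble whose centres tend to $0$.

Suppose that $l$ bubbles with the required separation have been found, and put $d_j(x)=\min_{i\leq l}|x-x_j^i|$. If $d_j^ne^{-u_j}$ is bounded in $B_{2r_0}$, we stop. Otherwise, along a subsequence, there are $x_j\in B_{2r_0}$ with $d_j(x_j)^ne^{-u_j(x_j)}\to\infty$. Then $u_j(x_j)\to-\infty$, so $x_j\to0$.

Corollary \ref{bub}, in the ball with centre $x_j$ and radius $d_j(x_j)/2$, gives a bubble $(y_j,\ve_j)$ with $y_j\to0$ and $\ve_j=o(|y_j-x_j^i|)$ for every $i\leq l$. Suppose that $|y_j-x_j^i|=O(\ve_j^i)$ along a subsequence. The convergence of the $i$-th bubble then gives $u_j(y_j)=u_j(x_j^i)+O(1)$. So $\ve_j$ is comparable to $\ve_j^i$, which is incompatible with $\ve_j=o(|y_j-x_j^i|)$. Hence the $l+1$ bubbles are separated as required.

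Since $l$ separated bubbles force $\nu(\{0\})\geq l\beta$, the procedure ends after finitely many steps.
\end{proof}

\end{document}
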